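\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{prp}[dfn]{Proposition}
\newtheorem{mthm}{Main Theorem}
\newtheorem*{mcor}{Corollary}

\newcommand{\ind}{\operatorname{index}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\chr}{\operatorname{char}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\K}{\mathcal{K}}

\title[The range of the Roe-Higson type index theorem]{The Roe-Higson type index theorem for Toeplitz operators:\\ optimal symbols and the range of codimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $N$ be a closed submanifold of a complete Riemannian manifold $M$, and assume that $N$ is dual to a coarse cohomology class. We ask whether the index of a Toeplitz operator on $N$ can be recovered from an index class in the $K$-theory of the Roe algebra of $M$. In codimension one this is a theorem of Seto. We extend it to invertible bounded symbols of locally vanishing mean oscillation, and show that this class cannot be enlarged. We then determine the codimensions in which such a theorem holds. For the Roe algebra it holds only in codimension one. For the maximal Roe algebra it holds exactly in codimensions one and two. The counterexamples are connected spin manifolds of bounded geometry.
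\end{abstract}

\maketitle

\section*{Introduction}

Let $M$ be a connected complete Riemannian manifold, cut into two parts $M^{\pm}$ by a closed hypersurface $N$. The partition determines a cyclic $1$-cocycle $\zeta$, which pairs with $K_1$ of the Roe algebra $C^*(M)$. Roe \cite{Roe88} and Higson \cite{Hig} showed that the pairing with the index of a Dirac operator $D$ is, up to a constant, the index of a Dirac operator on $N$. Seto \cite{Se} found the even-dimensional counterpart. Let $C_{\mathrm w}(M)$ be the uniform closure of the bounded smooth functions with bounded gradient. For $\phi\in GL_l(C_{\mathrm w}(M))$ he defined a class $\Ind(\phi,D)\in K_1(C^*(M))$ and proved
\begin{equation}\label{eq:seto}
\langle \Ind(\phi,D),\zeta\rangle=-\frac{1}{8\pi i}\ind(T_{\phi|_N}),
\end{equation}
where $T_{\phi|_N}$ is a Toeplitz operator on $N$.

As Seto explains, the reason to expect \eqref{eq:seto} is that the Poincar\'e dual $pd(N)\in H^1_c(M)$ comes from Roe's coarse cohomology. This condition makes sense in every codimension $q$, and we call a submanifold satisfying it \emph{coarse} (Definition \ref{dfn:coarse}). The natural general form of \eqref{eq:seto} would say that every coarse submanifold admits a homomorphism $\tau$ on $K_q(C^*(M))$ with
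\begin{equation}\label{eq:general}
\tau(\Ind(\phi,D))=\ind(T_{\phi|_N})
\end{equation}
for every $D$ and every symbol $\phi$ for which the left side is defined. In this paper we decide this statement, both for $C^*(M)$ and for the maximal Roe algebra $C^*_{\max}(M)$.

Denote by $QC(M)$ the algebra of bounded measurable functions which locally have vanishing mean oscillation. It contains all bounded continuous functions. Its elements need not have a restriction to $N$, but an invertible one has a restriction up to homotopy.

\begin{mthm}[see Proposition \ref{prp:QC} and Theorem \ref{thm:pos}]
The algebra $QC(M)$ is the largest subalgebra of $L^\infty(M)$ over which $D$ defines a Kasparov module with coefficients in $C^*(M)$. Let $N\subset M$ be a coarse submanifold of codimension $q$.
\begin{enumerate}[$(i)$]
\item If $q=1$, there is $\tau:K_1(C^*(M))\to\Z$ satisfying \eqref{eq:general} for all $\phi\in GL_l(QC(M))$. For a partitioned manifold, \eqref{eq:seto} holds for all these $\phi$.
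\item If $q=2$ and $M$ has coarse bounded geometry, there is $\tau:K_0(C^*_{\max}(M))\to\R$ satisfying \eqref{eq:general} for all $\phi\in GL_l(QC(M))$.
\end{enumerate}
\end{mthm}

The hypothesis on $M$ in (ii) is the usual one under which $C^*_{\max}(M)$ is defined. The first sentence corrects the assertion in the introduction of \cite{Se} that $C_{\mathrm w}(M)$ is the largest such algebra.

\begin{mthm}[see Theorem \ref{thm:neg}]
For every $q\ge2$ there are a connected complete spin manifold $M$ of dimension $q+1$ and of bounded geometry, a coarse circle $N\subset M$, and a smooth map $\phi:M\to U(1)$ with bounded gradient, such that
\[
\ind(T_{\phi|_N})=1,\qquad \Ind(\phi,D)=0\ \text{ in }K_q(C^*(M)).
\]
For $q\ge3$ one can arrange that the index class vanishes already in $K_q(C^*_{\max}(M))$.
\end{mthm}

\begin{mcor}
On manifolds of bounded geometry, \eqref{eq:general} holds for all coarse submanifolds of codimension $q$ if and only if $q=1$ in the case of $C^*(M)$, and if and only if $q\le2$ in the case of $C^*_{\max}(M)$.
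\end{mcor}

The Roe-Higson theorem has been extended to multi-partitioned manifolds \cite{SZ,BL}, to noncompact hypersurfaces \cite{BL,HK,HW}, and to higher trace formulas \cite{LT}. These works treat a partitioning hypersurface, or an intersection of several that are coarsely transversal. Classes which come from a corona are treated in \cite{Roe93,EL}. Part (ii) above needs neither kind of hypothesis. For continuous symbols, part (i) can also be deduced from the $K$-homological form of the Roe-Higson theorem. What is new in (i) is the optimal class of symbols, which rests on Uchiyama's commutator theorem \cite{U} and on the regularization of Brezis and Nirenberg \cite{BN}.

The idea behind (ii) is to twist by a bundle which is flat at infinity, and so to obtain a homomorphism into a Calkin algebra. It comes from the codimension two transfer for maximal group $C^*$-algebras \cite{HPS,KS,Ku}; compare also \cite{HS}.

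The closest predecessors of Main Theorem 2 are the counterexamples of OpenAI to rational injectivity of the reduced \cite{O1} and the maximal \cite{O2} coarse assembly map. Those spaces are coarse disjoint unions of finite graphs. The class in the kernel is detected there by tests which change with the scale, and in \cite{O2} by growing divisibility. To refute \eqref{eq:general} we need a single real cohomology class which persists at all scales. Our example for $q=2$ is a connected version of \cite{O1}: the congruence fibres, the trace argument and the averaging all appear there. Averaging in the maximal completion appears in \cite{O2}; for earlier uses of such projections see \cite{HLS,KSV}. Our example for $q\ge3$ needs a different geometry, which to our knowledge is new. It is a family of Heisenberg nilmanifolds whose central circles are twisted by a magnetic monopole.

The proofs are arranged as follows. In Section \ref{sec:main} we compute the Toeplitz index as a pairing in $K$-homology. In Section \ref{sec:ext} we show that, for $q\le2$, this pairing is the boundary map of an extension of the Roe algebra or of its maximal version. Section \ref{sec:red} reduces Main Theorem 2 to a statement about graphs, which is proved in Sections \ref{sec:two} and \ref{sec:three}.

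\section{Preliminaries}

\subsection{The Roe algebras}\label{sub:roe}

Let $Y$ be a proper metric space with an ample module $H$. For a manifold we always take $H=L^2(M)\otimes\ell^2$, and for a discrete space $H=\ell^2(Y)\otimes\ell^2$. Denote by $\mathbb B[Y]$ the bounded operators of finite propagation, by $\mathbb D[Y]$ the pseudolocal ones among them, and by $\C[Y]$ the locally compact ones. The norm closures of the last two are $D^*(Y)$ and $C^*(Y)$.

We say that $Y$ has \emph{coarse bounded geometry} if it has a coarsely dense subset in which, for each $d$, the $d$-balls have uniformly bounded cardinality. An operator of propagation at most $d$ is then a sum of boundedly many operators supported on partial translations. Hence
\begin{equation}\label{eq:max}
\|\rho(T)\|\le C_d\|T\|\qquad\text{if $T$ has propagation at most $d$,}
\end{equation}
for every $*$-representation $\rho$ of one of the three algebras; see \cite{GWY}. So they have enveloping $C^*$-algebras $B^*_{\max}(Y)$, $D^*_{\max}(Y)$ and $C^*_{\max}(Y)$. The last is an ideal in the other two, since nondegenerate representations of $\C[Y]$ extend to $\mathbb B[Y]$. A subscript $\bullet$ stands for either completion.

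The groups $K_*(C^*_\bullet(Y))$ are functorial for coarse maps and invariant under coarse equivalence. For $\Z^q$ and $\Z^q\times\N$ the two completions agree \cite{SW}, and
\begin{equation}\label{eq:flasque}
K_*(C^*_\bullet(\Z^q\times\N))=0
\end{equation}
by the usual Eilenberg swindle \cite[Chapter 6]{HR}.

The quotient $Q^*(M)=\mathbb D[M]/\C[M]$ is the Paschke dual of $C_0(M)$. It is already a $C^*$-algebra, so it equals $D^*_\bullet(M)/C^*_\bullet(M)$, and $K_{*+1}(Q^*(M))=K_*(M)$; see \cite[Chapters 5 and 12]{HR}. The assembly map $\mu_\bullet:K_*(M)\to K_*(C^*_\bullet(M))$ is the boundary map of this quotient. Multiplication gives a homomorphism from $C_0(M)\otimes Q^*(M)$ to the Calkin algebra. The product in $K$-theory, followed by the boundary map, is the index pairing $\langle\kappa,y\rangle$ of $\kappa\in K^*_c(M)$ with $y\in K_*(M)$.

Throughout, $\pm$ denotes a sign which depends only on $q$ and on sign conventions.

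\subsection{Coarse submanifolds}

A \emph{coarse $q$-cochain} on $Y$ is a locally bounded Borel function $Y^{q+1}\to\R$ which, for each $d$, vanishes on all tuples of diameter at most $d$ outside some bounded set. The Alexander-Spanier coboundary $\delta$ defines the coarse cohomology $HX^q(Y)$, which is a coarse invariant. Restriction to a neighbourhood of the diagonal gives the character map
\[
\chr:HX^q(Y)\to H^q_c(Y;\R).
\]
It is natural for continuous coarse maps and is an isomorphism for $\R^q$; see \cite{Roe93}.

\begin{dfn}\label{dfn:coarse}
Let $N\subset M$ be a compact co-oriented submanifold without boundary, of codimension $q$. If $q\ge3$, fix also a framing of its normal bundle. We call $N$ \emph{coarse} if $pd(N)\in H^q_c(M;\R)$ lies in the image of $\chr$.
\end{dfn}

A partitioning hypersurface is coarse: take $\delta\Pi$, where $\Pi$ is the characteristic function of $M^+$.

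A coarse cocycle $\alpha$ is the coboundary of $\alpha(o,\cdot)$, for any point $o$. So for a coarse submanifold $pd(N)$ vanishes in $H^q(M;\R)$, and the real Euler class of the normal bundle is zero. If $U$ is a relatively compact tubular neighbourhood, it follows that the Thom class $\kappa_N\in K^q_c(U)$ satisfies $\ch\kappa_N=pd(N)$.

\section{Main theorem}\label{sec:main}

Let $S\to M$ be a Clifford bundle with Clifford action $c$ and Dirac operator $D$. We take $S$ graded if $q$ is odd and ungraded if $q$ is even. Put $F=\chi(D)$, where $\chi$ is a chopping function with compactly supported Fourier transform. Then $F$ is pseudolocal and has finite propagation, and $1-F^2$ is locally compact. Another chopping function changes $F$ by an element of $C^*(M)$.

\subsection{The algebra of symbols}

\begin{dfn}
A function $f\in L^\infty(M)$ belongs to $QC(M)$ if, for every chart and every smooth $\rho$ compactly supported in it, $\rho f$ belongs to Sarason's space $VMO(\R^n)$ \cite{Sa}.
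\end{dfn}

\begin{prp}\label{prp:QC}
For $f\in L^\infty(M)$ one has $[f,F]\in C^*(M)$ if and only if $f\in QC(M)$. Hence $QC(M)$ is the largest subalgebra of $L^\infty(M)$ over which $(C^*(M),F)$ is a Kasparov module.
\end{prp}

\begin{proof}
The commutator has finite propagation, so it lies in $C^*(M)$ exactly when it is locally compact. As $F$ is pseudolocal, this means that $[f,\rho F\rho]$ is compact for every chart $W$ and every $\rho\in C_c^\infty(W)$.

Let $\Psi(W)$ be the norm closure of the compactly supported pseudodifferential operators of order zero on $S|_W$. Modulo compact operators it is $C_0(S^*W,\operatorname{End}S)$. It contains $\rho F\rho$, with symbol $\rho^2\,ic(\xi)$, and it contains $\rho R_j\rho$, where $R_j$ are the Riesz transforms of the chart. The anticommutator of $c(\xi)$ with $c(X)$ is the scalar $-2\langle X,\xi\rangle$. By the Stone-Weierstrass theorem, $\Psi(W)$ is therefore generated by the compact operators, by $C_0(W,\operatorname{End}S)$, and by either one of the families $\{\rho F\rho\}$ and $\{\rho R_j\rho\}$.

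Since $f$ commutes with $C_0(W,\operatorname{End}S)$, it commutes modulo compact operators with the first family if and only if it does so with the second. Now $[f,\rho R_j\rho]-[\rho^2f,R_j]$ is compact. By Uchiyama's theorem \cite{U}, the operators $[b,R_j]$ on $L^2(\R^n)$ are compact if and only if $b$ lies in the closure of $C_c^\infty$ in $BMO$. For bounded $b$ of compact support this says that $b\in VMO$.
\end{proof}

\subsection{The index class}

A measurable trivialization embeds $L^2(S)$ in $H$, compatibly with the action of $L^\infty(M)$. In the graded case we identify $L^2(S^+)$ and $L^2(S^-)$ with the same subspace of $H$. In $Q^*(M)$ we then have the projection $(1+F)/2$ if $q$ is even, and the partial unitary $F^+$ if $q$ is odd. This gives a homomorphism $\mathcal R\to Q^*(M)$, with $\mathcal R=\C^2$ or $C(S^1)$, and a distinguished class $r\in K_q(\mathcal R)$. By Proposition \ref{prp:QC} it extends to a homomorphism $QC(M)\otimes\mathcal R\to Q^*(M)$.

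\begin{dfn}
For $\phi\in GL_l(QC(M))$, let $[\phi,D]\in K_{q+1}(Q^*(M))=K_q(M)$ be the image of $[\phi]\times r$. Set
\[
\Ind_\bullet(\phi,D)=\mu_\bullet[\phi,D]\in K_q(C^*_\bullet(M)).
\]
\end{dfn}

This is the standard description of the Kasparov product $[\phi]\hat\otimes[D]$ as a boundary map, and we fix the sign of $r$ accordingly. For $q=1$ and $\phi\in GL_l(C_{\mathrm w}(M))$ it is thus the class of \cite{Se}. The quotient map $C^*_{\max}(M)\to C^*(M)$ sends $\Ind_{\max}(\phi,D)$ to $\Ind(\phi,D)$.

\subsection{The operator on $N$}

Let $\nu_1,\dots,\nu_q$ be a positive orthonormal normal frame. Let $S_N$ be the common $+1$-eigenbundle of the involutions $ic(\nu_{2j-1})c(\nu_{2j})$, $2j\le q$, taken in $S|_N$ for even $q$ and in $S^+|_N$ for odd $q$. The Clifford action on $S_N$ is $c(X)$ in the first case and $c(\nu_q)c(X)$ in the second. For $q\le2$ this depends only on the co-orientation. For a partition, $\nu_1$ points into $M^+$.

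Let $P_N$ be the nonnegative spectral projection of the Dirac operator $D_N$ of $S_N$. For continuous $\psi:N\to GL_l(\C)$, the Toeplitz operator $T_\psi=P_N\psi P_N$ is Fredholm on the range of $P_N$.

Choose finitely many functions $\rho_j\ge0$, smooth and compactly supported in charts, whose sum is $1$ near $\overline U$. Let $k_t$ be a standard mollifier, with $k_0$ the Dirac mass. For $\phi\in GL_l(QC(M))$ and small $t\ge0$ set
\[
\phi_t=\sum_j k_t*(\rho_j\phi),
\]
each convolution being taken in its chart. Thus $\phi_0=\phi$ on $U$.

\begin{lem}\label{lem:moll}
There is $t_0>0$ with the following properties.
\begin{enumerate}[$(i)$]
\item The maps $\phi_t|_U$, $0\le t\le t_0$, are invertible with uniformly bounded inverses. The homotopy class of $\phi_t|_N$ for small $t>0$ does not depend on any choice. It is that of $\phi|_N$ if $\phi$ is continuous.
\item $t\mapsto[\phi_t,F]$ is a norm continuous path of compact operators on $[0,t_0]$.
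\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $x\in U$. The value $\phi_t(x)$ differs from the mean of $\phi$ over the geodesic ball $B(x,t)$ by at most a constant times the mean oscillation of $\phi$ on a ball of comparable radius, plus $O(t)$. The distance from this mean to the essential range of $\phi$ is at most the mean oscillation on $B(x,t)$. Both errors tend to $0$ uniformly on $U$, and the essential range is a compact subset of $GL_l(\C)$. All assertions follow.

(ii) Let $b=\rho_j\phi$, supported in a chart $W$, and let $b_t=k_t*b$. This path is bounded and $*$-strongly continuous. The operators $T$ for which $[b_t,T]$ is a norm continuous path of compact operators form a closed algebra. It contains the compact operators and $C_0(W,\operatorname{End}S)$. It also contains the operators $\rho R_m\rho$, since $[b_t,R_m]$ is the $k_t$-average of the translates of the compact operator $[b,R_m]$. So it contains $\Psi(W)$, and in particular $\rho F\rho$ with $\rho=1$ near the support of $b$. Finally, $b_t(F-\rho F\rho)$ and $(F-\rho F\rho)b_t$ are products of $b_t$ with fixed compact operators.
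\end{proof}

We write $T_{\phi|_N}$ for the Toeplitz operator of $\phi_t|_N$, with $t>0$ small. Its index is well defined.

\begin{prp}\label{prp:local}
If $N$ is coarse, then $\langle\kappa_N,[\phi,D]\rangle=\pm\ind(T_{\phi|_N})$.
\end{prp}

\begin{proof}
Consider the $C^*$-algebra of bounded $*$-strongly continuous paths $f_t$ in $L^\infty(M)$ for which $[f_t,F]$ is a norm continuous path of compact operators. Let $\mathcal F$ be its image under restriction to $U$. By Lemma \ref{lem:moll} and spectral permanence, $(\phi_t|_U)\in GL_l(\mathcal F)$.

Multiplication defines a homomorphism from $C_0(U)\otimes\mathcal F\otimes\mathcal R$ to the Calkin algebra of the Hilbert module $H\otimes C[0,t_0]$. The boundary of $\kappa_N\times[(\phi_t)]\times r$ lies in $K_0(C[0,t_0])=\Z$. Evaluating it at $0$ and at $t>0$ gives
\[
\langle\kappa_N,[\phi,D]\rangle=\pm\langle\kappa_N\cup[\phi_t],[D]\rangle .
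\]
The symbol $\phi_t$ is smooth on $U$. By the Thom isomorphism in $K$-homology, the cap product of $\kappa_N$ with $[D]$ is $\pm[D_N]$. So the right side is $\pm\langle[\phi_t|_N],[D_N]\rangle$, which is the Toeplitz index up to sign \cite{BD}. (For $q=2$ the possible conventions for $\kappa_N$ differ by a power of the normal line bundle. Its Chern class is torsion, so it does not affect the index.)
\end{proof}

\subsection{The index theorems}

For $a\in H^*_c(M;\R)$ and $y\in K_*(M)$ we write $\langle a,\ch y\rangle=\langle\ch^{-1}a,y\rangle$, extending the index pairing linearly over $\R$.

\begin{thm}\label{thm:pos}
\begin{enumerate}[$(i)$]
\item If $N$ partitions $M$, then \eqref{eq:seto} holds for all $\phi\in GL_l(QC(M))$. For every coarse hypersurface there is $\tau:K_1(C^*(M))\to\Z$ satisfying \eqref{eq:general} for all such $\phi$.
\item Let $M$ have coarse bounded geometry. For every $\alpha\in HX^2(M)$ there is a homomorphism $\tau_\alpha:K_0(C^*_{\max}(M))\to\R$ with
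\[
\tau_\alpha(\mu_{\max}(y))=\langle\chr\alpha,\ch y\rangle\qquad(y\in K_0(M)).
\]
If $\chr\alpha=pd(N)$, then $\tau=\pm\tau_\alpha$ satisfies $\tau(\Ind_{\max}(\phi,D))=\ind(T_{\phi|_N})$ for all $\phi\in GL_l(QC(M))$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:neg}
Let $q\ge2$. There are a connected complete spin manifold $M^{q+1}$ of bounded geometry, a coarse circle $N$, and a smooth $\phi:M\to U(1)$ with bounded gradient such that, for the spin Dirac operator, $\ind(T_{\phi|_N})=1$ and $\Ind(\phi,D)=0$. If $q\ge3$, they can be chosen with $\Ind_{\max}(\phi,D)=0$.
\end{thm}

\section{Extensions and the proof of Theorem \ref{thm:pos}}\label{sec:ext}

\subsection{A boundary map}

Let $\mathcal A$ be a unital commutative $C^*$-algebra, let $E=\mathcal A^m$ or $\ell^2\otimes\mathcal A$, and put $\K=\K(H\otimes E)$. Let $\mathcal E$ be the algebra of adjointable operators on $H\otimes E$ which commute with $C_0(M)$ modulo $\K$. It has two closed ideals: the ideal $I$ of locally compact operators, and the closure $J$ of $C_0(M)\mathcal E$. They satisfy $I\cap J=\K$.

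Put $\mathcal C=C_b(M,\K(E))$ and $\mathcal C_0=C_0(M,\K(E))$. If $h\in\mathcal C$ and $T\in\mathbb D[M]$, then $h(T\otimes1)\in\mathcal E$ and $[h,T\otimes1]\in I$. Moreover $h(T\otimes1)\in I$ if $T\in\C[M]$. These facts follow from $gh\in C_0(M)\otimes\K(E)$ for $g\in C_0(M)$. So multiplication gives a homomorphism
\begin{equation}\label{eq:mult}
\mathcal C\otimes_{\max}Q^*(M)\to\mathcal E/I,
\end{equation}
which maps $\mathcal C_0\otimes Q^*(M)$ into $(I+J)/I=J/\K$. The latter map defines the index pairing with coefficients in $\mathcal A$.

\begin{lem}\label{lem:ext}
Let $e\in\mathcal C$ be a projection modulo $\mathcal C_0$, with boundary class $\partial[e]\in K_1(\mathcal C_0)$. Let $\sigma:\mathbb D[M]\to\mathcal E$ be a linear map such that
\begin{enumerate}[$(a)$]
\item $\sigma$ induces a $*$-homomorphism $D^*_\bullet(M)\to\mathcal E/J$;
\item $\sigma(T)-e(T\otimes1)\in I$ for all $T\in\mathbb D[M]$.
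\end{enumerate}
Then $\sigma$ maps $C^*_\bullet(M)$ into $(I+J)/J=I/\K$. The resulting boundary map $\partial_\sigma:K_*(C^*_\bullet(M))\to K_{*-1}(\mathcal A)$ satisfies
\[
\partial_\sigma\mu_\bullet(y)=\pm\langle\partial[e],y\rangle\qquad(y\in K_*(M)).
\]
\end{lem}

\begin{proof}
The first assertion follows from (b). Also by (b), the homomorphism $Q^*(M)\to\mathcal E/(I+J)$ induced by $\sigma$ is $T\mapsto e(T\otimes1)$. Let $w$ be the image of $y$ under it.

We have $(I+J)/\K=I/\K\oplus J/\K$, so the boundary of $w$ has two components $w_I$ and $w_J$. Naturality for the homomorphism in (a) gives $w_I=\sigma_*\mu_\bullet(y)$. Naturality for \eqref{eq:mult} shows that $w_J$ is the image of $\partial([e]\times y)=\pm\partial[e]\times y$.

The class $w_I+w_J$ vanishes in $K_*(\mathcal E/\K)$, by exactness. Hence the boundaries of $w_I$ and $w_J$ in $K_*(\K)$ add up to zero. Up to sign they are the two sides of the formula.
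\end{proof}

\subsection{The case of codimension one}

\begin{proof}[Proof of Theorem \ref{thm:pos} $(i)$]
Let $N$ partition $M$. Take $E=\mathcal A=\C$ and a continuous $e:M\to[0,1]$ equal to $\Pi$ outside a compact subset of $U$. Then $\partial[e]=\pm\kappa_N$. Set $\sigma(T)=eT$. For $T$ of finite propagation, $[e,T]$ and $(e^2-e)T$ have bounded support. Since $\sigma$ is contractive, (a) holds for the reduced completion, and (b) is trivial.

For $T\in C^*(M)$ the difference $eT-\Pi T\Pi$ is compact, so $\partial_\sigma[u]=\pm\ind(\Pi u\Pi)$. It is shown in \cite[Section 1.4]{Se} that $\langle[u],\zeta\rangle=-\frac1{8\pi i}\ind(\Pi u\Pi)$. Lemma \ref{lem:ext} and Proposition \ref{prp:local} now give \eqref{eq:seto} up to a universal sign. Seto's theorem for $\R\times S^1$ shows that this sign is $+$.

For a general coarse hypersurface, $pd(N)$ vanishes in $H^1(M;\R)$. Counting intersections of paths with $N$ therefore defines a locally constant function $h:M\setminus N\to\Z$ which jumps by $1$ across $N$. It takes finitely many values. So $N$ is the disjoint union of the partitioning hypersurfaces $\partial\{h\ge j\}$, and we add their homomorphisms.
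\end{proof}

\subsection{The case of codimension two}

\begin{proof}[Proof of Theorem \ref{thm:pos} $(ii)$]
Let $X\subset M$ be a coarsely dense subset as in Subsection \ref{sub:roe}. Choose continuous functions $f_v\ge0$, $v\in X$, supported at uniformly bounded distance from $v$, with $\sum f_v^2=1$. Represent $\alpha$ by a cocycle and put $\beta(v,w)=\alpha(o,v,w)$. Then
\begin{equation}\label{eq:beta}
\beta(u,v)+\beta(v,w)-\beta(u,w)=\alpha(u,v,w).
\end{equation}
For each $d$, the right side vanishes for all but finitely many triples in $X$ of diameter at most $d$.

Let $\Lambda\subset\R$ be the countable group generated by the values of $\beta$ on $X\times X$. Put $\mathcal A=C^*(\Lambda)=C(\hat\Lambda)$, with canonical unitaries $z^\lambda$, and $E=\ell^2(X)\otimes\mathcal A$. Define a matrix indexed by $X$:
\[
\sigma(T)_{vw}=f_vTf_w\otimes z^{\beta(v,w)},\qquad e=\sigma(1)\in\mathcal C .
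\]
It is a band matrix with uniformly bounded entries, so it is a bounded adjointable operator.

The entries of $\sigma(T)-e(T\otimes1)$ are the compact operators $f_v[T,f_w]\otimes z^{\beta(v,w)}$. After multiplication on either side by a function of compact support, only finitely many are nonzero. This proves (b), and that $\sigma(T)\in\mathcal E$. Next,
\[
(\sigma(T)\sigma(T')-\sigma(TT'))_{uw}=\sum_vf_uTf_v^2T'f_w\otimes\bigl(z^{\beta(u,v)+\beta(v,w)}-z^{\beta(u,w)}\bigr).
\]
By \eqref{eq:beta}, only finitely many of these entries are nonzero, so the difference lies in $J$. Applying \eqref{eq:beta} to $(v,v,v)$ and $(v,w,v)$ gives $\sigma(T)^*-\sigma(T^*)\in J$ in the same way. Thus $\sigma$ is a $*$-homomorphism modulo $J$, and (a) holds for $D^*_{\max}(M)$ by its universal property. The case $T=T'=1$ shows that $e$ is a projection outside a compact set.

It remains to compute $\partial[e]$. Take a large compact smooth domain $M_0\subset M$. Outside its interior, $\beta$ is a \v Cech cocycle for the cover by the sets $\{f_v>0\}$, and the range of $e$ is a line bundle. Over $\{f_w>0\}\times\hat\Lambda$ it has the unit section $s_w=(f_vz^{\beta(v,w)})_v$, and $s_{w'}=z^{\beta(w,w')}s_w$. So its first Chern class on $\partial M_0\times\hat\Lambda$ is
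\[
\pm[\beta]\in H^1(\partial M_0;\Q)\otimes H^1(\hat\Lambda;\Q),\qquad H^1(\hat\Lambda;\Q)=\Lambda\otimes\Q .
\]
The higher powers of this class have degree at least $2$ in $\hat\Lambda$. The Chern character commutes with connecting maps. Hence the component of $\ch\partial[e]$ of degree $1$ in $\hat\Lambda$ is $\pm[\delta\beta]$, whose image in $H^2_c(M;\R)$ is $\pm\chr\alpha$.

Let $\theta:K_1(\mathcal A)\to\Lambda\otimes\Q\to\R$ be the degree one part of the Chern character, followed by the inclusion. By Lemma \ref{lem:ext}, $\tau_\alpha=\pm\theta\circ\partial_\sigma$ satisfies the first formula. The second follows from $\ch\kappa_N=pd(N)$ and Proposition \ref{prp:local}.
\end{proof}

\section{Reduction of Theorem \ref{thm:neg} to graphs}\label{sec:red}

\begin{prp}\label{prp:graph}
Let $q\ge2$, let $Y$ be a connected graph of bounded degree, and let $\iota:\Z^q\to Y$ be a coarse embedding. Assume that
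\begin{enumerate}[$(A)$]
\item $\iota^*:HX^q(Y)\to HX^q(\Z^q)=\R$ is nonzero;
\item $\iota_*:K_*(C^*_\bullet(\Z^q))\to K_*(C^*_\bullet(Y))$ is zero.
\end{enumerate}
Then there are $M$, $N$ and $\phi$ as in Theorem \ref{thm:neg}, with $\Ind_\bullet(\phi,D)=0$.
\end{prp}

\begin{proof}
Add to $Y$ a copy of the lattice graph $\Z^q$ and join each $z$ to $\iota(z)$. This does not change the coarse type, so we may assume that $\iota$ is the inclusion of a subgraph. Let $\overline Y=Y\cup\R^q$ be obtained by filling in the lattice cubes.

Start with $\R^q\times S^1$ and one sphere $S^{q+1}$ for each vertex outside $\Z^q$. For each edge outside the lattice, form an oriented connected sum along a tube. The tubes at $z\in\Z^q$ are attached in a small ball about $(z,-1)$. Using finitely many local models, we obtain a connected complete spin manifold $M$ of bounded geometry.

Collapsing spheres to vertices and tubes to edges gives a continuous coarse equivalence $p:M\to\overline Y$. We take it to be the projection to $\R^q$ away from a small neighbourhood of $\Z^q\times S^1$. Put $o=(\frac12,\dots,\frac12)$ and $N=p^{-1}(o)=\{o\}\times S^1$, with the product framing.

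Let $u\in H^q_c(\overline Y;\R)$ be the class of integral one supported in a small disc about $o$. Then $p^*u=pd(N)$. Since $\overline Y\setminus\R^q$ is one-dimensional and $q\ge2$, the restriction $H^q_c(\overline Y;\R)\to H^q_c(\R^q;\R)$ is injective. By (A), $u$ therefore lies in the image of $\chr$. So $N$ is coarse.

Choose a smooth map $S^1\to U(1)$ of degree $\pm1$ which equals $1$ on the half circle about $-1$. Pull it back to $\R^q\times S^1$ and extend it by $1$ to get $\phi$. For the spinor bundle $S_N$ has rank one, so the degree can be chosen such that $\ind(T_{\phi|_N})=1$.

Let $Z$ be the support of $\phi-1$; it is coarsely equivalent to $\Z^q$. The class $[\phi]$ comes from the ideal $\mathcal I\subset C_b(M)$ of functions supported in $Z$. Let $D^*_\bullet(Z\subset M)$ and $C^*_\bullet(Z\subset M)$ be the ideals generated by the operators supported near $Z$. The homomorphism $\mathcal I\otimes\mathcal R\to Q^*(M)$ takes values in $D^*_\bullet(Z\subset M)/C^*_\bullet(Z\subset M)$. By naturality of the boundary map, $\Ind_\bullet(\phi,D)$ comes from
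\[
K_q(C^*_\bullet(Z\subset M))\cong K_q(C^*_\bullet(\Z^q)).
\]
It vanishes by (B).
\end{proof}

In both examples below, $Y$ is fibred over $B=\Z^q\times\N$. We prove (B) by showing that $\iota_*$ factors through the group \eqref{eq:flasque}. The factorization comes from averaging over the fibres. It is not induced by a coarse map, and this is why (A) can hold as well.

\section{The case $q=2$ of Theorem \ref{thm:neg}}\label{sec:two}

We adapt the construction of \cite{O1}, replacing its sequence of discs by the half-space $B=\Z^2\times\N$.

Fix a finite symmetric generating set $\Sigma$ of $SL_3(\Z)$. Put $G_k=SL_3(\Z/3^k)$, with $G_0$ trivial, and $s=\operatorname{diag}(2,\frac12,1)\in G_k$. For an oriented edge $zz'$ of $\Z^2$, let $\theta(z,z')$ be its intersection number with the horizontal ray to the right of $o=(\frac12,\frac12)$. The graph $Y$ has vertices $(z,k,g)$ with $(z,k)\in B$ and $g\in G_k$, and edges
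\begin{gather*}
(z,k,g)\sim(z,k,ga)\quad(a\in\Sigma),\qquad (z,k+1,g)\sim(z,k,g\bmod3^k),\\
(z,k,g)\sim(z',k,s^{\theta(z,z')}g).
\end{gather*}
It is connected and has bounded degree. Its level $k=0$ is an isometric copy of $\Z^2$.

\begin{proof}[Proof of $(A)$]
Choose a geodesic between any two vertices, and let $\beta(y,y')$ be the sum of $\theta$ along its projection to $\Z^2$. Then $\alpha=\delta\beta$ is the winding number about $o$ of a projected geodesic triangle. Its restriction to $\Z^2$ generates $HX^2(\Z^2)$. To see that $\alpha$ is a coarse cocycle, we show that the loops of length at most $d$ with winding number $m\ne0$ lie in a bounded set.

Such a loop projects to within distance $d$ of $o$. Let $k$ be its lowest level. Reducing modulo $3^k$ along the loop gives $s^mg\gamma=g$ in $G_k$, where $\gamma\in SL_3(\Z)$ has word length at most $d$. Taking traces,
\[
2^m+2^{-m}+1-\operatorname{tr}\gamma^{-1}\equiv0\pmod{3^k}.
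\]
The left side is not an integer, so it is nonzero. It ranges over a finite set depending on $d$. Hence $k$ is bounded.
\end{proof}

\begin{proof}[Proof of $(B)$ for the reduced completion]
Let $\xi_b$ be the normalized characteristic function of the fibre over $b\in B$. Let $\mathcal V(\delta_b\otimes h)=\xi_b\otimes h$, and $P=\mathcal V\mathcal V^*$. By property (T) of $SL_3(\Z)$, the Laplacians of the fibres have a uniform spectral gap. So $P$ is a norm limit of operators of finite propagation.

For adjacent $b,b'$, the normalized incidence matrix between the two fibres is a contraction of propagation $1$ which sends $\xi_{b'}$ to $\xi_b$. Composing along geodesics gives contractions $W_{bb'}$ of propagation at most $d(b,b')$ with $W_{bb'}\xi_{b'}=\xi_b$, for all $b,b'$. For $T\in\C[B]$, the operator $\tilde T=(W_{bb'}\otimes T_{bb'})$ lies in $\C[Y]$, and $\mathcal VT\mathcal V^*=P\tilde TP\in C^*(Y)$.

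Thus $\operatorname{Ad}\mathcal V$ maps $C^*(B)$ to $C^*(Y)$. On $C^*(\Z^2)$ it is the map induced by $\iota$. Now apply \eqref{eq:flasque}.
\end{proof}

With Proposition \ref{prp:graph}, this proves Theorem \ref{thm:neg} for $q=2$. By Theorem \ref{thm:pos}, the maximal index class of this example is not zero.

\section{The case $q\ge3$ of Theorem \ref{thm:neg}}\label{sec:three}

We first treat $q=3$. The fibres will be homogeneous under one group with property (T), and the twisting will be by central elements of that group. Averaging then works in every representation.

\subsection{The fibre}

Put $\mathcal O=\Z[\frac12]$ and $\A=\R\times\Q_2$, and write $a=(a_\infty,a_2)$ for $a\in\A$. The diagonal copy of $\mathcal O$ is a cocompact lattice in $\A$, and
\begin{equation}\label{eq:product}
|a|_\infty|a|_2\ge1\qquad(0\ne a\in\mathcal O).
\end{equation}
For an $\mathcal O$-algebra $R$, let $V_R=R^3\oplus R^3$ with its standard symplectic form $\omega$. Let $L_R=V_R\times R$ be the Heisenberg group, with product
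\[
(v,t)(v',t')=(v+v',\,t+t'+\tfrac12\omega(v,v')).
\]
The group $\Gamma=SL_3(\mathcal O)$ acts on $V_R$ by $\gamma\oplus{}^t\gamma^{-1}$, hence on $L_R$. Set
\[
G=L_\A\rtimes\Gamma,\qquad\Omega=L_\A/(L_{\mathcal O}\cdot\Z_2),
\]
where $\Z_2$ lies in the $2$-adic centre. An element $g=(v,t,\gamma)$ acts on $L_\A$ by $g(\xi,s)=(v,t)(\gamma\xi,s)$. This induces a transitive action on the compact space $\Omega$, preserving a probability measure. The real centre $\R$ commutes with $G$, and it acts on $\Omega$ through $\R/\Z$.

\begin{lem}
The group $G$ has property $(T)$.
\end{lem}

\begin{proof}
The group $\Gamma$ has property (T), being a lattice in $SL_3(\R)\times SL_3(\Q_2)$ \cite{BHV}. So a representation of $G$ with almost invariant vectors has a nonzero $\Gamma$-invariant vector. Each coordinate line of $V_\R$ or $V_{\Q_2}$ is contracted by a diagonal element of $\Gamma$. By Mautner's lemma the vector is fixed by these lines, and they generate $L_\A$.
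\end{proof}

In particular, $G$ has a compact symmetric generating neighbourhood $\Sigma$ of the identity. Also $C^*(G)$ contains the Kazhdan projection $p_G$ \cite{AW}, which acts in every unitary representation as the projection onto the invariant vectors. It is fixed by all automorphisms of $G$, and $fp_G=(\int f)p_G$ for $f\in C_c(G)$.

\subsection{The space}

Let $B=\Z^3\times\N$ and $o=(\frac12,\frac12,\frac12)$. For $b=(z,k)$ put $r(b)=|z-o|$ and $k(b)=k$. Let $\lambda(b)$ be the largest power of $2$ not exceeding $1+\min(r(b),k(b))$. Define an automorphism of $G$ by
\[
\Delta_b(v,t,\gamma)=(av,a^2t,\gamma),\qquad a=(\lambda(b)^{-1},2^{k})\in\A^\times .
\]
For each $d$, the automorphisms $\Delta_b^{-1}\Delta_{b'}$ with $d(b,b')\le d$ form a finite set. At level $0$, $\Delta_b$ is the identity. Below, $C$ denotes constants which depend only on $d$.

Let $\varpi$ be the solid angle form about $o$, normalized to have total flux $1$. It is the curvature of a connection on a principal $\R/\Z$-bundle over $\R^3\setminus\{o\}$. Trivialize the fibres over $\Z^3$. Parallel transport along the projection of an edge path $p$ in $B$ is then an element $h(p)\in\R/\Z$.

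Let $p$ be a loop at $b$ of length at most $d$. If $r(b)>d$, let $\Phi(p)$ be the flux of $\varpi$ through a surface which spans the projection of $p$ inside the ball of radius $r(b)/2$ about $z$. With the appropriate orientation,
\begin{equation}\label{eq:flux}
h(p)=\Phi(p)\bmod\Z,\qquad|\Phi(p)|\le Cr(b)^{-2}.
\end{equation}
If $r(b)\le d$, then $\lambda(b)\le1+d$. So in both cases
\begin{equation}\label{eq:hol}
h(p)\text{ has a representative of absolute value at most }C\lambda(b)^{-2}.
\end{equation}

Set $Y=B\times\Omega$. A \emph{move} is one of the steps
\[
(b,x)\to(b,\Delta_b(a)x)\quad(a\in\Sigma),\qquad(b,x)\to(b',h(bb')\cdot x)\quad(bb'\text{ an edge of }B).
\]
A \emph{path} is a sequence of moves, together with their labels. The distance between two points is the least length of a path joining them. A path determines a path $p$ in $B$ and an element $g\in G$, the product of its elements $\Delta_b(a)$. It carries $x$ to $h(p)\cdot gx$.

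If the path starts over $b$ and has length at most $d$, then $\Delta_b^{-1}(g)$ lies in a compact set depending only on $d$. So, writing $g=(v,t,\gamma)$, the element $\gamma$ lies in a finite set, and
\begin{equation}\label{eq:small}
|v|_\infty\le C\lambda(b)^{-1},\quad|t|_\infty\le C\lambda(b)^{-2},\quad|v|_2\le C2^{-k(b)},\quad|t|_2\le C4^{-k(b)} .
\end{equation}

By this compactness and \eqref{eq:hol}, a $d$-ball meets the fibre over $b'$ inside a set $\Delta_{b'}(\Sigma_d)x'$, with $\Sigma_d\subset G$ compact and depending only on $d$. It is therefore covered by boundedly many unit balls. Each fibre is covered by finitely many unit balls, and so is bounded. Hence a maximal $3$-separated subset $Y_0\subset Y$ has bounded geometry. Joining its points at distance at most $7$ gives a connected graph of bounded degree, coarsely equivalent to $Y$.

Partition $Y$ into uniformly bounded Borel cells, each containing the unit ball about one point of $Y_0$. This identifies $L^2(Y)\otimes\ell^2$ with the standard module of $Y_0$. We define the Roe algebras of $Y$ on this module.

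The fibres at level $0$ have uniformly bounded diameter, and the projection $Y\to B$ does not increase distances. So $\iota(z)=((z,0),x_0)$, for a fixed $x_0\in\Omega$, is a coarse embedding of $\Z^3$.

\subsection{Averaging}

\begin{prp}\label{prp:B}
The map $\iota_*:K_*(C^*_{\max}(\Z^3))\to K_*(C^*_{\max}(Y))$ is zero.
\end{prp}

\begin{proof}
Let $\pi(g)$ act on the fibre over $b$ by $\Delta_b(g)$. For $f\in C_c(G)$, the operator $\pi(f)$ has norm at most $\|f\|_{L^1}$, and its propagation is bounded in terms of the support of $f$. By \eqref{eq:max}, $\pi:C_c(G)\to B^*_{\max}(Y)$ is continuous for the inductive limit topology. It therefore extends to $C^*(G)$ \cite[Section 2.4]{W}. Put $P=\pi(p_G)$.

Let $t_\bullet=\bigoplus_b\Delta_b(t_b)$, where $(t_b)$ is a bounded family in the real centre. We claim that
\begin{equation}\label{eq:absorb}
t_\bullet P=P .
\end{equation}
Choose $f\in C_c(G)$ with $\int f=1$, so that $\pi(f)P=P$. For a constant family we have $\pi(t)P=\pi(t*f)P=P$. Multiplying by characteristic functions of subsets of $B$ gives the claim for families with finitely many values. Any bounded family is a uniform limit of such families $t'_\bullet$. Then $(t_\bullet-t'_\bullet)\pi(f)$ tends to $0$ in operator norm, with uniformly bounded propagation. By \eqref{eq:max} it tends to $0$ in the maximal norm, and \eqref{eq:absorb} follows.

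Choose a geodesic $p_{bb'}$ from $b'$ to $b$ for all $b,b'\in B$. For $T\in\C[B]$ put $\tilde T=(h(p_{bb'})\otimes T_{bb'})\in\mathbb B[Y]$, where $h(p_{bb'})$ acts on $L^2(\Omega)$ by central translation. Every $T$ is a finite sum of operators supported on partial translations $b'\mapsto b$ along which $\vartheta=\Delta_b^{-1}\Delta_{b'}$ is constant. For such an operator, $\tilde T\pi(f)=\pi(\vartheta_*f)\tilde T$. Since $\vartheta_*p_G=p_G$, we get $\tilde TP=P\tilde T$.

For two such operators $T$ and $T'$, estimate \eqref{eq:hol} gives
\[
\tilde T\tilde T'=\widetilde{TT'}\,t_\bullet,\qquad(\tilde T)^*=\widetilde{T^*}\,t'_\bullet
\]
with bounded families $t_\bullet$ and $t'_\bullet$. By \eqref{eq:absorb}, $T\mapsto\tilde TP$ is a $*$-homomorphism. The operator $\pi(f)$ is compact on $L^2$ of each fibre, as $\Omega$ is a compact quotient of $L_\A/L_{\mathcal O}$. So $\tilde T\pi(f)\in\C[Y]$, and we obtain a homomorphism $C^*_{\max}(B)\to C^*_{\max}(Y)$.

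Let $f_n\to p_G$ in $C^*(G)$. At level $0$, the operators $\pi(f_n)$ converge in operator norm to the projection onto the fibrewise constant functions. There they have uniformly bounded propagation, so they also converge in the maximal norm. Hence for $T\in\C[\Z^3]$ we have $\tilde TP=\mathcal VT\mathcal V^*$, where $\mathcal V$ sends $\delta_z$ to the constant function $1$ on the fibre over $(z,0)$. This isometry covers $\iota$. Now apply \eqref{eq:flasque}.
\end{proof}

\subsection{The cohomology class}

The flux $\Phi$ is defined on short loops far from the axis $\{o\}\times\N$. We define a second invariant on short loops at high levels, and show that the two match where both are defined.

Suppose that $g=(v,t,\gamma)\in G$ has a fixed point $\eta\in V_\A$, that is, $v+\gamma\eta=\eta$. Then $g$ translates the central line $\{\eta\}\times\A\subset L_\A$ by
\[
\Psi(g)=t+\tfrac12\omega(v,\eta)\in\A .
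\]
This does not depend on $\eta$. Indeed, two fixed points differ by a vector $\eta'$ with $\gamma\eta'=\eta'$, and $\omega(v,\eta')=\omega(\eta-\gamma\eta,\eta')=0$. The description as a translation shows that $\Psi$ is invariant under conjugation, and additive on elements with a common fixed point.

\begin{lem}\label{lem:match}
For every $d$ there is $n_d$ such that the following holds at each point $y=(b,x)$ with $k(b)\ge n_d$.
\begin{enumerate}[$(i)$]
\item The elements $g_1,g_2\in G$ of any two loops at $y$ of length at most $d$ have a common fixed point in $V_\A$.
\item If also $r(b)\ge n_d$, then the base loop $p$ and the element $g$ of any such loop satisfy $\Phi(p)=-\Psi(g)_\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
Lift $x$ to $(\xi,s)\in L_\A$. A loop with data $p$ and $g=(v,t,\gamma)$ satisfies
\begin{equation}\label{eq:loop}
(0,\tilde h)\,(v,t)\,(\gamma\xi,s)=(\xi,s)\,(w,n)\,(0,u)
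\end{equation}
for some $(w,n)\in L_{\mathcal O}$ and $u\in\Z_2$. Here $\tilde h$ is any real representative of $h(p)$. In particular $v+(\gamma-1)\xi=w$.

(i) Consider the rational linear map $\mathsf M=(\gamma_1-1,\gamma_2-1):V_\Q\to V_\Q^2$. Only finitely many such maps occur for a given $d$. For each of them choose an integer matrix $\mathsf P$ with $\ker\mathsf P=\operatorname{im}\mathsf M$, and a rational matrix $\mathsf J$ with $\mathsf{MJM}=\mathsf M$.

Write $\mathbf v=(v_1,v_2)$ and $\mathbf w=(w_1,w_2)$, so that $\mathbf v+\mathsf M\xi=\mathbf w$. The vector $\mathsf P\mathbf w=\mathsf P\mathbf v$ has entries in $\mathcal O$. By \eqref{eq:small}, their real norm is at most $C$ and their $2$-adic norm is at most $C2^{-k(b)}$. By \eqref{eq:product} they vanish when $k(b)$ is large. Hence $\xi_0=\mathsf J\mathbf w$ satisfies $\mathsf M\xi_0=\mathbf w$, and $\eta=\xi-\xi_0$ is a common fixed point.

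(ii) Apply the same argument to the single map $\mathsf M=\gamma-1$. We obtain $\xi_0=\mathsf Jw$ and $\eta=\xi-\xi_0$, with $w=(\gamma-1)\xi_0$ and $v=(1-\gamma)\eta$. The point $-\mathsf Jv$ is also fixed by $g$. Computing $\Psi$ at this point and using \eqref{eq:small} gives
\[
|\Psi(g)|_\infty\le C\lambda(b)^{-2},\qquad|\Psi(g)|_2\le C4^{-k(b)} .
\]
Since $\gamma$ preserves $\omega$, we have
\[
\omega(v,\gamma\xi)=\omega(v,\eta)+\omega(\eta,w),\qquad\omega(\xi,w)=\omega(\eta,w)+\omega(\xi_0,w).
\]
Take $\tilde h=\Phi(p)$. The central coordinate of \eqref{eq:loop} then reads
\[
(\Phi(p),0)+\Psi(g)=a+(0,u),\qquad a=n+\tfrac12\omega(\xi_0,w).
\]
The rational number $a$ lies in $m^{-1}\mathcal O$, for an odd integer $m$ which depends only on $d$. For large $k(b)$, the $2$-adic component of the equation gives $a\in\Z_2$. Therefore $a\in m^{-1}\Z$. The real component gives $a=\Phi(p)+\Psi(g)_\infty$, so $|a|\le C\lambda(b)^{-2}$ by \eqref{eq:flux}. As $\lambda(b)\ge n_d/2$, we conclude that $a=0$ if $n_d$ is large.
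\end{proof}

\begin{prp}\label{prp:A}
The map $\iota^*:HX^3(Y)\to HX^3(\Z^3)$ is nonzero.
\end{prp}

\begin{proof}
We work on the discrete, coarsely dense set $Y_0\cup\iota(\Z^3)$. Choose a shortest path $[y,y']$ between any two of its points. For a triple $(y_0,y_1,y_2)$, consider the loop
\[
\ell_{012}=[y_0,y_1]\,[y_1,y_2]\,[y_0,y_2]^{-1},
\]
with base loop $p$ and element $g$. Put
\[
\beta(y_0,y_1,y_2)=\begin{cases}\Phi(p)&\text{if }r(y_0)\ge k(y_0),\\-\Psi(g)_\infty&\text{if }r(y_0)<k(y_0),\end{cases}
\]
and put $\beta=0$ whenever the indicated quantity is undefined.

We claim that $\alpha=\delta\beta$ is a coarse cocycle. Let $(y_0,\dots,y_3)$ have diameter at most $d$. After cancelling moves with their inverses,
\[
\ell_{012}\,\ell_{023}=\bigl([y_0,y_1]\,\ell_{123}\,[y_0,y_1]^{-1}\bigr)\,\ell_{013}.
\]
If $r(y_0)$ is large, $\Phi$ is additive and conjugation invariant on these loops. If $k(y_0)$ is large, the same holds for $\Psi$, by Lemma \ref{lem:match} (i). In either case the alternating sum of the invariant over the four faces is zero.

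Outside a bounded set, $\max(r(y_0),k(y_0))$ is large. If $y_0$ and $y_1$ fall under the same case in the definition of $\beta$, this gives $\alpha(y_0,\dots,y_3)=0$. If they do not, then $|r(y_0)-k(y_0)|\le2d$, so both $r$ and $k$ are large. The two formulas for $\beta$ then agree by Lemma \ref{lem:match} (ii), and again $\alpha(y_0,\dots,y_3)=0$. This proves the claim.

On $\iota(\Z^3)$ the first case always applies. The value of $\iota^*\alpha$ on the fundamental cycle of $\Z^3$ is the sum of $\beta$ over the triangulated boundary of a large cube. The surfaces spanning the corresponding loops fit together into a cycle at bounded distance from that boundary. This cycle is homologous to the boundary in $\R^3\setminus\{o\}$, so the sum is the total flux $\pm1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:neg} for $q\ge3$]
For $q=3$, Propositions \ref{prp:A} and \ref{prp:B} are conditions (A) and (B) of Proposition \ref{prp:graph} for the maximal completion.

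For $q>3$, use $Y\times\Z^{q-3}$. The cross product of $\alpha$ with a generator of $HX^{q-3}(\Z^{q-3})$ gives (A). The proof of Proposition \ref{prp:B} applies without change to the base $B\times\Z^{q-3}$, with $\Delta_b$ and $h$ pulled back from $B$, and gives (B).

Thus $\Ind_{\max}(\phi,D)=0$, and hence also $\Ind(\phi,D)=0$.
\end{proof}

\end{document}
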